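# Current-Crowding-Free Superconducting Nanowire Single-Photon Detectors from a Uniform Film at Any Fill Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Current crowding in the bends limits the bias current of densely wound superconducting nanowire single-photon detectors (SNSPDs). Existing remedies weaken the straight wires, thicken the bends, or elongate the detector. We show theoretically that a few slits in the bend make all three unnecessary. Consider a uniform film with critical sheet current $K_c$, wire width $w$ and pitch $p$. We prove that the current limit of a bend with $n$ slits, confined to its own two pitches, is exactly $K_c\min\{w,[1-(1-\beta)^{n+1}]p\}$. Here $\beta=1/2$ in London theory and $\beta=5/8$ in local Ginzburg–Landau theory. The critical current of the straight wire is therefore recovered at every fill factor below unity. For 250 nm wires with 100 nm gaps, where local helium ion irradiation removes the limit set by the bends only after sacrificing about 40% of the straight-wire current, we give an explicit two-slit bend that sacrifices none in London theory.

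---

Superconducting nanowire single-photon detectors [1] absorb light best when the wire is tightly wound, and register it best when biased near the critical current. These requirements conflict because the current concentrates at the inner edge of each bend. Extending work by Hagedorn and Hall [2], Clem and Berggren [3] found a 180° turn without crowding, and optimized turns were shown to reduce dark counts [4]. That turn, however, has a fill factor of only 1/3.

Three approaches reach higher fill factors. L-bend or candelabra meanders [5,6] make room for wide turns, but elongate the detector by a factor that does not shrink with its size. Thickened bends [7] need a second film thickness. Strohauer *et al.* [8] irradiate the straight wires with helium ions until they switch before the bends. This widened the relative saturation plateau to 37%, compared with 10% after full irradiation. The switching current nevertheless remains capped at that of the untreated meander, which was 60% of the straight-wire value. More recent work uses current-carrying rails against crowding at strip edges [9], and three-dimensional shaping against crowding at constrictions [10].

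In this work, we determine the exact current limit of a compact bend in a uniform planar film and show that slits raise it to the straight-wire value at any fill factor. Several ingredients come from fluid mechanics: guide vanes, free-streamline flows and their comparison principles [11], and the hodograph method [12], which has also been applied to resistive flow in superconductors [13]. To our knowledge, the limit and the bends that reach it are new. All results are analytical, and we report no measurements or simulations.

## I. Current limit of a compact bend

We consider a vortex-free film in zero field, with widths far above the coherence length and far below the Pearl length. The sheet current then depends locally on the gradient of the suitably scaled phase $\phi$:

$$
\mathbf K=J(q)\,\frac{\mathbf q}{q},\qquad \mathbf q=\nabla\phi,\qquad \nabla\cdot\mathbf K=0, \tag{1}
$$

and $\mathbf K$ is tangent to all edges. We assume that $J(q)/q$ is a smooth function of $q^2$, equal to 1 at $q=0$, and that $J'>0$ below a critical value $q_c$. A state is *subcritical* if $\sup|\mathbf K|<K_c=J(q_c)$.

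London theory has $J=q$, with $K_c$ the vortex-entry threshold [3]. Local Ginzburg–Landau (GL) theory has $J=q(1-q^2)$ and $q_c=1/\sqrt3$, with $K_c$ the depairing value. For an ideal strip, the two thresholds coincide microscopically [14].

Let the meander have wire width $w$, gap $g$, pitch $p=w+g$ and fill factor $f=w/p$. A *compact bend* is a piece of film that lies in $|y|<p$, is bounded toward $+x$, and approaches the two wires $g/2<|y|<p-g/2$ as $x\to-\infty$. Such bends fit side by side without staggering. Besides its inner and outer edge, the bend may have $n$ holes, which we call slits. All edges are piecewise $C^1$ and otherwise arbitrary.

**Result 1.** *The supremum of the currents that compact bends with $n$ slits can carry in a subcritical state, with no fluxoid in any slit, is*

$$
I_n=K_c\min\{w,\;f_n\,p\},\qquad f_n=1-(1-\beta)^{n+1}, \tag{2}
$$

*where*

$$
\beta=\frac{1}{q_cK_c}\int_0^{q_c}J(q)\,dq . \tag{3}
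$$

*Trapped fluxoids cannot raise this limit.*

The proof is given in Methods A–D. The number $f_n$ is thus the highest fill factor at which the bend need not limit the current.

| Slits $n$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $f_n$, London ($\beta=1/2$) | 0.500 | 0.750 | 0.875 | 0.938 |
| $f_n$, local GL ($\beta=5/8$) | 0.625 | 0.859 | 0.947 | 0.980 |

No rounding of a slit-free bend suffices above $f=\beta$, whereas $f_n$ approaches unity exponentially in $n$. Every concave $J$ has $\beta\ge1/2$, so $\lfloor\log_2[1/(1-f)]\rfloor$ slits are then enough.

## II. Design and concept of slit bends

A single optimal turn in a channel of half-width $P$ can carry at most the current $\beta K_cP$. It encloses an empty region of half-width $(1-\beta)P$, which can hold a second turn, and so on. Summing these currents gives $f_npK_c$.

Nesting is not sufficient by itself. The lanes are connected in parallel, so they must all accumulate the same phase, and the short inner lane tends to take too much current. The current must also pass the slit tips without crowding there.

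Our bend therefore has three parts. A *fork* divides the wire into $n+1$ lanes along streamlines. A nearly straight section equalizes their phase drops. Finally, the lanes pass through nested turns, after which the structure is mirrored. We build the bend as the image of a slit strip in the plane of phase and stream function, so the fluxoid condition holds automatically.

In London theory, one fixed bend removes crowding exactly.

**Result 2.** *In London theory, for every $f<1-2^{-(n+1)}$ there is a compact bend with $n$ slits and smooth edges whose zero-fluxoid state satisfies*

$$
|\mathbf K|\le I/w \tag{4}
$$

*at every point and for every bias current $I$.*

Methods E gives its shape in terms of elementary functions and one explicit integral. The shape depends only on $w$ and $g$, so its length does not grow with the size of the detector.

## III. Removing current crowding without irradiation

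The detectors of Ref. [8] have $w=250$ nm and $g=100$ nm, so $f=5/7$. By Eq. (2), no slit-free compact bend carries more than 70% of the straight-wire current in London theory, or 87.5% in local GL theory. If a uniform bend and irradiated wires are treated as elements in series, the wires must be weakened at least that far before the bend ceases to matter. One slit removes this requirement in both theories, since $5/7<3/4$.

Two slits leave room for finite slit widths. In Methods F we verify Eq. (4) for the following design.

| Lane | Share of current | Range of $y$ before the turn (nm) | Channel half-width $P_k$ (nm) | Shift $s_k$ of the turn (nm) |
|---|---|---|---|---|
| 1 | 14% | 40.3–76 | 80.6 | −210 |
| 2 | 30% | 86–167 | 178 | 0 |
| 3 | 56% | 177–345 | 360 | 420 |

The slits open to a width of 10 nm and remain at least 5 nm wide in the turn. The bend is about 7.3 µm long, including the fork. We have not optimized this length, and it exceeds the 2.5 µm unirradiated margins of Ref. [8]. If a fabricated bend reached the straight-wire value, its switching current would be about 1.7 times that of the untreated meanders reported there.

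Irradiation would remain useful for enhancing sensitivity, but it could be applied uniformly and at any fluence. Since Eq. (1) has no intrinsic length, the design also scales to microwires, for example to 2 µm wires with 80 nm slits. At the fill factor 0.91 of the candelabra detectors [6], three slits suffice in London theory and two in local GL theory.

## IV. Conclusions

We have derived the exact relation between fill factor, number of slits and critical current for compact bends in a uniform film. It shows that a high fill factor requires neither a material contrast nor an area overhead proportional to the detector size.

These conclusions hold within Eq. (1). A finite coherence length softens crowding [5], so narrow wires may exceed the slit-free limit. For nonlinear $J$, each of our bends is tailored to one bias current. The slits in our example are demanding to fabricate, and their sharp tips will be sensitive to errors in the current division. We have not analyzed edge roughness, accidentally trapped flux, or photons absorbed in a single lane. The resulting plateau widths and dark count rates must be determined experimentally.

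## Methods

We write $z=x+iy$, $\mathbf K=(\psi_y,-\psi_x)$ and $\zeta=\phi+i\psi$. The stream function $\psi$ is 0 on the inner edge, $I$ on the outer edge, and constant on each slit. If the current has direction $e^{-i\alpha}$, Eq. (1) becomes

$$
dz=e^{-i\alpha}\left(\frac{d\phi}{q}+\frac{i\,d\psi}{J(q)}\right). \tag{5}
$$

### A. The optimal single turn

Fix $q_1<q_c$. Put $K_1=J(q_1)$, and let $\beta_1$ be given by Eq. (3) with $q_1,K_1$ in place of $q_c,K_c$. We construct a turn between the walls $y=\pm P$ that has $|\mathbf K|\le K_1$, with equality on its inner edge, and carries the current $\beta_1K_1P$. It is the analogue of the flow in Borda's mouthpiece [11,12].

The form (5) is closed when

$$
q\phi_q=m_2\psi_\alpha,\qquad q\psi_q=-m_1\phi_\alpha,\qquad m_1=\frac Jq,\quad m_2=\frac{q^2J'}{J^2}.
$$

This linear system is uniformly elliptic in the half-disc $u=qe^{i\alpha}$, $q<q_1$, $0<\alpha<\pi$. It differs from the Cauchy–Riemann system by $O(q^2)$. We use three standard facts [15]:

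1. Every solution is a holomorphic function of a quasiconformal homeomorphism.
2. A quasiconformal map of a half-disc onto a disc is Hölder continuous up to the boundary, as is its inverse.
3. For Hölder coefficients, homeomorphic solutions are $C^{1,\nu}$ for some $\nu>0$ and have nonzero Jacobian.

Take the bounded solution $\psi$ equal to 0 on the arc and to $I_1>0$ on the diameter. It is even under $\alpha\to\pi-\alpha$, and we choose $\phi$ odd. In fact 1, normalize the homeomorphism so that it maps onto the strip of height $I_1$ and takes the arc to the lower edge. The holomorphic factor then has a bounded imaginary part with boundary values 0 and $I_1$, so it is a real translation. Hence $u\mapsto\zeta$ is itself a homeomorphism onto the strip.

By fact 2, $u\to\pm q_1$ exponentially as $\phi\to\mp\infty$. Interior Schauder estimates [16] give exponential decay of all derivatives of $u$ on closed substrips.

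Now integrate Eq. (5). Since $0<\alpha<\pi$, each streamline with $\psi<I_1$ descends monotonically from a height $a+\psi/K_1$ to its negative, for some $a>0$. The two halves of the diameter give the walls $y=\pm P$, with $P=a+I_1/K_1$. At fixed $y$ we have $\partial x/\partial\psi=1/(J\sin\alpha)>0$, so the map is injective.

Reflection in the diameter and fact 3 give $\zeta-iI_1\sim-Cu$ near $u=0$, with $C>0$. Thus $z=-C\ln u+\text{const}+o(1)$. The flow therefore fills the channel outside the inner edge and vanishes as $x\to+\infty$.

Finally, let $\Pi(q)=\int_q^{q_1}J$. Equation (1) implies $\nabla\cdot(\Pi\,\hat{\mathbf x}+\phi_x\mathbf K)=0$. This field has no flux through the walls or through the inner edge, where $\Pi=0$. Equating its fluxes at $x=\mp\infty$ gives $2q_1I_1=2P\,\Pi(0)$, that is,

$$
I_1=\beta_1K_1P,\qquad a=(1-\beta_1)P. \tag{6}
$$

Any $P$ is obtained by scaling.

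### B. Upper bound

Take any subcritical state of a compact bend, and put $K_{\max}=\sup|\mathbf K|$. Extend $\psi$ by its edge values to the whole plane. The extension is Lipschitz with constant $K_{\max}$, and equals $I$ for $|y|\ge p$ and for $x$ beyond some $x_0$. Crossing one wire shows that $I\le K_cw$.

Let $0=c_0<\dots<c_N=I$ be the distinct edge values that lie in $[0,I]$, so that $N\le n+1$. Put $H_k=p-(I-c_k)/K_c$. The Lipschitz bound gives $\psi\ge c_k$ for $|y|\ge H_k$. For any $K_1\in(K_{\max},K_c)$ we claim that

$$
c_k-c_{k-1}\le\beta_1K_1H_k . \tag{7}
$$

Suppose not, and choose $P>H_k$ such that $m=c_k-c_{k-1}-\beta_1K_1P>0$. Let $V$ be the stream function of the turn of Methods A. On the shifted turn, including its inner edge, define $v_s=c_{k-1}+V(x-s,y)$.

Wherever $|y|\ge H_k$ or $x\ge x_0$, we have $\psi-v_s\ge m$. Moreover,

$$
\psi\ge c_k-K_1(P-|y|),\qquad v_s=c_k-m-K_1(P-|y|)+o(1)\quad(x-s\to-\infty).
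$$

The set on which $\psi\le v_s$ is therefore contained in $s-C\le x\le x_0$, $|y|\le H_k$, with $C$ independent of $s$. It is empty for large $s$. It is nonempty for very negative $s$, when the shifted turn covers a point with $\psi=0$. By compactness there is a largest $s$ for which it is nonempty. For this $s$ we have $\psi\ge v_s$, with equality at some point.

This point cannot lie on the inner edge of the turn, because $v_s$ rises from there with slope $K_1>K_{\max}$. At an interior contact point, $c_{k-1}<\psi<c_k$, so the point lies in the film. Both functions solve the same elliptic equation near it, and the strong maximum principle [16] makes them equal nearby. The interior contact set is then open and closed, so $\psi\equiv v_s$ on the turn. This contradicts $\psi-v_s\ge m$ at large $x$ and proves Eq. (7).

Letting $K_1\to K_c$ gives $H_{k-1}\ge(1-\beta)H_k$. Since $H_N=p$,

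$$
p-I/K_c=H_0\ge(1-\beta)^{n+1}p .
$$

Hence $I\le I_n$. No fluxoid condition was used.

### C. Nested lanes

From now on $N=n+1$. Given a total lane width $W<[1-(1-\beta_1)^N]p$, choose $\gamma\in(1-\beta_1,1)$ and $b<p$ with $b(1-\gamma^N)=W$. Lane $k$ runs between the heights

$$
a_k=b\gamma^{N-k+1}+(k-1)t,\qquad b_k=b\gamma^{N-k}+(k-1)t .
$$

The slit width $t>0$ is taken so small that $b_N<p$ and $nt<g$.

Since $a_k/b_k\ge\gamma$, there is a $P_k$ with $(1-\beta_1)P_k<a_k<b_k<P_k$. We cut lane $k$ from the turn of half-width $P_k$ along the streamlines that start at $a_k$ and $b_k$. This lane lies in $|y|<b_k$ and is bounded toward $+x$. The inner edge of lane $k+1$ has bounded $x$ for $|y|\le b_k+t/2$. Fixed shifts $s_1<\dots<s_N$ along $x$ therefore separate all lanes by at least $t/2$.

The complete bend will be the image $z(D)$ of

$$
D=\{0<\psi<I\}\setminus\bigcup_{k=1}^{n}\{\psi=\psi_k,\ 0\le\phi\le2\ell\},
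$$

where $\psi_0=0$ and $\psi_k-\psi_{k-1}=I(b_k-a_k)/W$. An injective solution of Eq. (5) on $D$ defines a state with single-valued phase, and hence with zero fluxoid in every slit.

In both constructions below, $z=z_0+E$. The approximate map $z_0$ is specified for $\phi\le\ell$ and mirrored by $z_0(2\ell-\bar\zeta)=\overline{z_0(\zeta)}$. It satisfies

$$
|z_0(\zeta)-z_0(\zeta')|\ge\min\{\delta,\ c|\zeta-\zeta'|\}, \tag{8}
$$

with $c,\delta>0$ independent of $\ell$, for the following reasons.

In the fork, the symmetric part of the Jacobian matrix of $z_0$ will be at least $c$, and $z_0$ will jump upward when a slit is crossed upward. Integration along the segment from $\zeta'$ to $\zeta$ then gives $\mathrm{Re}[(z_0(\zeta)-z_0(\zeta'))/(\zeta-\zeta')]\ge c$. The fork also keeps a fixed distance from its mirror image. Beyond the fork, the lanes are embedded ribbons whose widths, separations and radii of curvature are bounded below. Two points closer than a small $\delta$ are then joined within one lane by a path of comparable length, along which $z_0^{-1}$ has bounded derivative.

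By Eq. (8), $z$ is injective if $2\sup|E|<\delta$ and $E$ has a Lipschitz constant below $c$ on the whole strip. The slits stay open because $E$ is continuous across them.

### D. Reaching the bound

Let $I<I_n$. Choose $K_1$ so close to $K_c$ that $W=I/K_1$ is admissible in Methods C. Put $\ell=3L$, and define $z_0$ in four stages, using a fixed smooth increasing step stretched over the length $L$.

1. For $\phi\le0$, set $z_0=\int_0^\phi d\phi'/q(\phi')+i[y_0(\phi)+\psi\,\widetilde W(\phi)/I]$, where $J(q)=I/\widetilde W$. The pair $(y_0,\widetilde W)$ passes from $(g/2,w)$ to $(a_1,W)$ on $[-L,0]$.
2. On $[0,L]$, raise lane $k$ gradually by $(k-1)t$.
3. On $[2L,3L]$, use the exact turn of lane $k$, centered at $\phi=\ell$ and shifted by $\ell/q_1+s_k$.
4. On $[L,2L]$, interpolate between the straight lane and this turn. They differ by a real constant independent of $L$, plus exponentially small terms.

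The image keeps a fixed distance from $|y|=p$.

Equation (5) reads $z_\psi=F(z_\phi)$, where $F(\xi)=i\xi/[\,|\xi|J(1/|\xi|)\,]$. The residual $R=z_{0\psi}-F(z_{0\phi})$ and its $\phi$ derivatives are $O(1/L)$ and are supported on a length $O(L)$. Hence

$$
\|R\|_Y:=\sum_{j=0}^2\|\partial_\phi^jR\|_{L^2}=O(L^{-1/2}).
$$

The derivative of $F$ at $z_{0\phi}$ is $iM$, where $M$ is a real symmetric $2\times2$ matrix with eigenvalues $m_2$ and $1/m_1$. Uniformly for large $L$, $M$ is positive definite and bounded, with bounded $\phi$ derivatives.

Consider $\mathcal LE=E_\psi-iME_\phi$ on the unslit strip, with $\mathrm{Re}\,E=0$ at $\psi=0$ and $\mathrm{Im}\,E=0$ at $\psi=I$. These conditions make $\int\det\nabla E$ vanish, so

$$
\int\langle E_\phi,ME_\phi\rangle=-\int\langle iE_\phi,\mathcal LE\rangle .
$$

This bounds $E_\phi$ in $L^2$. The definition of $\mathcal L$ then bounds $E_\psi$, and Poincaré's inequality bounds $E$. Thus $\|E\|_{H^1}\le C\|\mathcal LE\|_{L^2}$.

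For $M=1$, Fourier transformation in $\phi$ gives, at each wave number $k$, a two-point problem with determinant $\cosh kI\neq0$. The operator is therefore onto in this case, and the method of continuity [16] extends this to our $M$. Difference quotients in $\phi$ yield

$$
\|E\|_X:=\sum_{j=0}^2\|\partial_\phi^jE\|_{H^1}\le C\|\mathcal LE\|_Y ,
$$

with $C$ independent of $L$.

It remains to solve $\mathcal LE=-R+Q(E)$, where $Q(E)=F(z_{0\phi}+E_\phi)-F(z_{0\phi})-iME_\phi$. Sobolev embedding, first in $\psi$ and then in $\phi$, shows that $\|E\|_X$ controls $E$ and $E_\phi$ uniformly. It also controls $E_{\phi\phi}$ in $L^4$. Differentiating $Q$ twice in $\phi$ therefore gives, for small arguments,

$$
\|Q(E)-Q(E')\|_Y\le C(\|E\|_X+\|E'\|_X)\,\|E-E'\|_X .
$$

For large $L$, the contraction principle provides a solution with $\|E\|_X=O(L^{-1/2})$.

Both $E$ and $E_\phi$ are continuous, uniformly small, and vanish at infinity. By the equation, $E_\psi$ is uniformly small as well. Hence $z$ is injective, stays in $|y|<p$, and approaches the prescribed wires. Its current density is at most $\max\{K_1,I/w\}+O(L^{-1/2})<K_c$. This completes the proof of Result 1.

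### E. Exactly crowding-free bends in London theory

By linearity we may set $I=w$. Then $z(\zeta)$ is holomorphic and Eq. (4) means $|z'|\ge1$. Choose $\lambda>1$ with $W=\lambda w<(1-2^{-N})p$, and take the lanes of Methods C.

**Turns.** The turn of Methods A is now that of Clem and Berggren [3]:

$$
T_P(\omega)=-\frac{2P}{\pi}\ln\Big(2\cosh\frac{\pi\omega}{2P}\Big),\qquad |T_P'|\ge\min\Big\{1,\tan\frac{\pi\,\mathrm{Im}\,\omega}{2P}\Big\}. \tag{9}
$$

It is injective for $0<\mathrm{Im}\,\omega<P$ and approaches $\omega$ exponentially as $\mathrm{Re}\,\omega\to-\infty$. It maps the line $\mathrm{Im}\,\omega=a$ to the curve

$$
x=X_{P,a}(y)=\frac P\pi\ln\frac{\cos(\pi y/P)-\cos(\pi a/P)}{2\sin^2(\pi a/P)},\qquad |y|<a. \tag{10}
$$

In lane $k$ we use $U_k=\lambda\ell+s_k+T_{P_k}(\omega_k)$, with $\omega_k=\lambda(\zeta-\ell-i\psi_{k-1})+ia_k$. Since $P_k<2a_k$, we have $|U_k'|\ge\lambda$.

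**Fork.** With principal branches, define

$$
S(\zeta)=\frac{\ln(1+e^{2\kappa\zeta})}{2\kappa},\qquad h(\zeta)=-\sqrt{-\tanh\kappa\zeta},
$$

$$
A(\zeta)=\zeta+\frac{ig}2+(\lambda-1)S(\zeta-i\psi_*)+\frac t2\sum_{k=1}^n h(\zeta-i\psi_k). \tag{11}
$$

Fix $\psi_*$ by $a_1=g/2-(\lambda-1)\psi_*-nt/2$. Take $\kappa>0$ so small that all arguments of $S$ and $h$ have imaginary parts of modulus at most $\pi/4\kappa$. In that range, $|\tanh\kappa\zeta|\le1$ and

$$
\tfrac14\min\{1,e^{4\kappa\phi}\}\le\mathrm{Re}\,S'=\frac{e^{2\kappa\phi}+\cos2\kappa\psi}{2\cosh2\kappa\phi+2\cos2\kappa\psi}\le1 .
$$

We also have $\mathrm{Re}\,h'\ge0$. To see this, write $h'=\frac\kappa2(\cosh\kappa\zeta)^{-3/2}(-\sinh\kappa\zeta)^{-1/2}$. Let $\theta_1$ and $\theta_2$ be the acute angles that $\cosh\kappa\zeta$ and $\sinh\kappa\zeta$ make with the real axis. Then $\theta_1\le\pi/4$ and $\tan\theta_1\tan\theta_2=\tan^2\kappa\psi\le1$, so $\theta=(3\theta_1+\theta_2)/2\le\pi/2$. The value of $|\arg h'|$ is $\theta$ for $\phi<0$ and $\pi/2-\theta$ for $\phi>0$. Consequently,

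$$
\mathrm{Re}\,A'\ge1+\tfrac14(\lambda-1)\min\{1,e^{4\kappa\phi}\}. \tag{12}
$$

Across each slit, $A$ jumps by $it\sqrt{\tanh\kappa\phi}$. The tips are smooth because $A$ is regular there, with nonzero derivative, as a function of $\sqrt{i\psi_k-\zeta}$. The fork tends exponentially to the wire on the left and to the straight lanes on the right. Since $\mathrm{Im}\,S(\zeta)$ lies between 0 and $\mathrm{Im}\,\zeta$, and $|h|\le1$, it is confined to

$$
\min\{(g-nt)/2,\ a_1\}\le y\le\max\{p-(g-nt)/2,\ b_N\}.
$$

**Joint.** Let $\chi(\phi)$ rise smoothly from 0 to 1 on an interval of length $2r$ inside $(0,\ell)$, with $|\chi'|\le1/r$ and $|\chi''|\le5/(4r^2)$. A slightly compressed and smoothed sine step has these properties. In lane $k$, set $d=U_k-A$ and $z_0=A+\chi d$. Let $M_0$ and $M_1$ bound $|d|$ and $|d'|$ on the joint.

The function $\mu=\partial z_0/\partial\bar\zeta$ equals $\chi'd/2$ on the joint, and vanishes except there and on the mirror image. Define

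$$
E(\zeta)=-\frac1\pi\iint\mu(\zeta')\,\frac{e^{-(\zeta-\zeta')^2/4w^2}}{\zeta-\zeta'}\,d\phi'\,d\psi' . \tag{13}
$$

Then $\partial E/\partial\bar\zeta=-\mu$, so $z=z_0+E$ is holomorphic on $D$, with $z'=z_{0\phi}+E_\phi$.

For $|\mathrm{Im}\,\zeta|\le w$ we have $|e^{-\zeta^2/4w^2}|\le e^{1/2}e^{-|\zeta|^2/4w^2}$. The kernel therefore has $L^1$ norm at most $2\sqrt{\pi e}\,w<6w$. Moving the $\phi$ derivative onto $\mu$ gives

$$
|E|\le\frac{3wM_0}{r},\qquad |E_\phi|\le\varepsilon\,e^{-\Delta^2/4w^2},\qquad \varepsilon=3w\Big(\frac{5M_0}{4r^2}+\frac{M_1}{r}\Big), \tag{14}
$$

where $\Delta$ is the distance to the nearer joint. Because $E_\psi=iE_\phi+2i\mu$, the Lipschitz constant of $E$ is at most $\varepsilon+M_0/r$.

Now place the joint at $\ell/4\le\phi\le3\ell/4$ and let $\ell$ grow. Then $M_0$ stays bounded and $M_1\to0$, so $z$ is eventually injective and confined to $|y|<p$. For $0\le\phi\le2\ell$, $|z_{0\phi}|$ exceeds 1 by a fixed margin, which absorbs $E_\phi$. In the leads, the Gaussian bound (14) lies below the exponential margin (12) once $\varepsilon$ is small. Hence $|z'|\ge1$ everywhere, which proves Result 2.

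### F. Verification of the two-slit design

All lengths are in nm. In Eq. (11) take

$$
\lambda=1.08,\quad t=10,\quad \kappa=1/300,\quad \psi_1=35,\quad \psi_2=110,\quad \psi_*=22.5 .
$$

The condition on $\kappa$ holds because $227.5/300<\pi/4$. The fork produces lanes at heights 38.2–76, 86–167 and 177–328.2.

To keep the joint short, we generate the shifts $s_k$ by narrowing lane 1 and widening lane 3. Put $\ell=5500$, $\ell'=3500$ and $G(\eta)=S(\eta+\ell')-S(\eta-\ell')-\ell'$. In $U_k$, use

$$
\omega_k=iy_k+\lambda\eta+(\lambda_k-\lambda)G(\eta),\qquad \eta=\zeta-\ell-i\hat\psi_k,
$$

with $(\lambda_k,\hat\psi_k,y_k)=(1.02,35,76)$, $(1.08,35,86)$ and $(1.20,110,177)$. Take $s_k=(\lambda_k-\lambda)\ell'$ and the $P_k$ listed in Sec. III. Since $G\to-\ell'$ on the left, $U_k$ and $A$ approach the same linear map in the joint.

**Current density in the lanes.** The derivative $G'=\sinh2\kappa\ell'/(\cosh2\kappa\ell'+\cosh2\kappa\eta)$ has real part between 0 and 1, so $\mathrm{Re}\,\omega_k'\ge1.02$. For $|\phi-\ell|\ge\ell'/2$ we have $|T_{P_k}'|>0.9999$. For $|\phi-\ell|\le\ell'/2$ we have $|G'-1|<2\times10^{-5}$, and Eq. (9) gives lower bounds on $|U_k'|$ of 1.020, 1.024 and 1.169 to the digits shown. Thus $|U_k'|>1.019$ throughout.

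**Separation of the lanes.** The function $G$ is real on the real axis, so beyond the joint the slit edges of $z_0$ are exactly shifted curves (10). These curves decrease with $|y|$. Measure $x$ from $\lambda\ell+s_k$. Then lane $k$ is covered by the half-strips $|y|\le y^*$, $x\le x^*$ below, where $x^*$ is its outer edge evaluated at the next smaller $y^*$, or at 0, and rounded up.

| Lane $k$ | $y^*$ | $x^*$ | $x$ of the inner edge of lane $k+1$ at height $y^*+5$ |
|---|---|---|---|
| 1 | 76 | 25 | 33.1 |
| 1 | 65 | 89 | 98.0 |
| 2 | 167 | −31 | −18.4 |
| 2 | 158 | 83 | 99.2 |
| 2 | 130 | 186 | 222.5 |

The lanes are thus at least 5 apart. By Eq. (9), their radii of curvature exceed 25. Equation (8) therefore holds with $c=1/2$ and $\delta=2$.

**The joint.** Place it at $750\le\phi\le1250$, so that $r=250$. Expanding $S$ and $h$ in their exponential tails gives

$$
\max\{|d|,\ 150\,|d'|\}\le22.2\,e^{-\phi/150}+18.2\,e^{-(2000-\phi)/150}+10^{-6}<0.16 .
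$$

The last term bounds the tail of the turn. Hence $M_0\le0.16$ and $M_1\le0.0011$, and Eq. (14) gives $|E|\le0.48$ and $\varepsilon<0.006$. The Lipschitz constant of $E$ is below 0.007. The bend is therefore embedded and lies in $|y|<346$.

For $0\le\phi\le2\ell$ we have $|z_{0\phi}|\ge1.018$, so $|z'|>1.01$. At $\phi=-v<0$, the ratio of the error (14) to the margin (12) is at most

$$
\frac{0.006}{0.02}\exp\Big[\frac v{75}-\frac{(750+v)^2}{500^2}\Big]\le0.3\,e^{10/9}<1 .
$$

The other lead follows by symmetry, so Eq. (4) holds everywhere.

The bend ends at $x\approx\lambda\ell+s_3+X_{360,345}(0)\approx6830$. For $x<-500$, its edges are within 1 nm of those of the straight wires. This gives the length quoted in Sec. III.
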